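\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fR}{\mathfrak R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Large-data relaxation for the damped Euler--Riesz system]
{Large-data relaxation for the pressureless damped Euler--Riesz system}
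\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pressureless Euler equations with damping and the repulsive force
$-\nabla\Lambda^{\alpha-d}(\rho-\bar\rho)$ in dimension $d\ge2$. We assume no smallness, smoothness or symmetry, and we allow vacuum. For $d-1<\alpha<d$, every finite-energy datum generates a global dissipative solution, and every such solution relaxes. It tends to the constant state, in the energy norm on the torus and uniformly locally in $\R^d$. If its mass in $\R^d$ is finite, it tends to the Barenblatt solution of the fractional porous medium equation. The threshold is sharp: for $d-2<\alpha<d-1$ there are finite-energy measure solutions that never relax. The main step is a rigidity theorem for weak critical points of the Riesz energy, proved with a frequency formula at the points where the pressure is touched from above.
\end{abstract}
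\maketitle

\section{Introduction}

Particles that repel one another through the kernel $|x|^{-\alpha}$ and lose momentum by friction are described, in the monokinetic mean-field limit (cf.\ \cite{Serfaty}), by
\begin{equation}\label{ER}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\rho u+\rho\nabla p=0,\qquad p=\Lambda^{\alpha-d}(\rho-\bar\rho).
\end{aligned}\right.
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $d\ge2$ and $d-2<\alpha<d$. We prescribe data $(\rho_0,u_0)$ on a domain $\Omega$, in one of three settings:
\begin{itemize}
\item[(P)] $\Omega=\T^d$, $\bar\rho=1$, and $\rho_0$ has mean one;
\item[(B)] $\Omega=\R^d$ and $\bar\rho=1$;
\item[(V)] $\Omega=\R^d$, $\bar\rho=0$, and $\rho_0$ is a probability measure with finite second moment.
\end{itemize}

Local classical solutions were constructed by Choi and Jeong \cite{CJ1}. Choi and Jung \cite{CJu} proved global existence and decay for small Sobolev perturbations of $(1,0)$ in (P) and (B). Chi, Shou and Xu \cite{CSX} treated small data in critical Besov spaces in (B) and obtained the decay rates of the fractional heat kernel. They also expected solutions to behave for large times like those of the fractional porous medium equation
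\begin{equation}\label{fpm}
\partial_t\rho=\dv(\rho\nabla\Lambda^{\alpha-d}\rho).
\end{equation}
The large friction limit from \eqref{ER} to smooth solutions of \eqref{fpm} was justified on bounded time intervals in \cite{CJ2}.

For the damped Euler equations with a local pressure, the behavior of large solutions with vacuum is a classical question raised by Liu \cite{Liu}. In one dimension, convergence to the Barenblatt solution was proved in \cite{HMP,HPW}. Carrillo, Choi and Tse \cite{CCT} treated interaction forces under convexity assumptions. The Riesz energy lacks this convexity when $d\ge2$, see \cite[Section 2]{CHSV}. For \eqref{fpm} itself, convergence to a Barenblatt profile is due to Caffarelli and V\'azquez \cite{CV}, and an anisotropic version was recently obtained in \cite{CGPS}. Both works identify the limit among \emph{continuous} densities, and they obtain continuity from parabolic smoothing.

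The system \eqref{ER} has no such smoothing. For large data only its energy is controlled. A limit state is therefore just a measure of finite energy, the force $\rho\nabla p$ is just a distribution, and part of the energy might hide at vanishing scales. The purpose of this paper is to determine the large-time behavior in this generality.

\subsection{Notations and reformulation}
We write
\[
\sigma=\tfrac12(d-\alpha)\in(0,1),\qquad E(\nu)=\|\nu\|_{\dot H^{-\sigma}}^2,
\]
and $g=c|x|^{-\alpha}$ for the kernel of $\Lambda^{-2\sigma}$. The condition $\alpha>d-1$ means $\sigma<\frac12$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$.

We use the extension of Caffarelli and Silvestre \cite{CS}. Points of $\R^d\times[0,\infty)$ are written $X=(x,y)$. We set $\BB_r=\{|X|<r,\ y\ge0\}$ and $\Sp_r=\{|X|=r,\ y\ge0\}$, and $B_r\subset\R^d$ is the base of $\BB_r$. \emph{All integrals and Sobolev spaces in the half-space, including integrals on $\Sp_r$, carry the weight $c_\sigma y^{1-2\sigma}$.} Thus $\Sp_r$ has measure $cr^{\alpha+1}$. A function $V\in H^1_{\rm loc}$ has \emph{source} $\nu$ if
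\[
\int\nabla V\cdot\nabla\varphi=\langle\nu,\varphi(\cdot,0)\rangle
\]
for all test functions $\varphi$, which need not vanish on $\{y=0\}$. Its trace on $\{y=0\}$ is denoted by $v$. The function $Y=-y^{2\sigma}/(2\sigma c_\sigma)$ has source $1$ and trace $0$. Let $U_\nu$ be the extension in Lemma \ref{ext}. The function
\[
P=U_{\rho-\bar\rho}+\bar\rho\,Y
\]
has source $\rho$ and trace $p$, and $\partial_yP\le0$ whenever $\rho\ge0$.

If $V$ has source $\nu$, we define the distribution $\nu\nabla v$ through the stress tensor, as in \cite{Serfaty}:
\begin{equation}\label{force}
\langle\nu\nabla v,\xi\rangle=\int\Big(\nabla V\cdot(\nabla\Xi)\nabla V-\frac12|\nabla V|^2\Big(\dv\Xi+(1-2\sigma)\frac{\Xi_y}{y}\Big)\Big).
\end{equation}
Here $\Xi=(\Xi_x,\Xi_y)$ is any test field with $\Xi(x,0)=(\xi(x),0)$. If $V$ is smooth in $x$, the test function $\Xi\cdot\nabla V$ shows that \eqref{force} equals $\int\xi\cdot\nabla v\,d\nu$. In general \eqref{force} is therefore the limit of $\int\xi\cdot\nabla v_\eps\,\nu_\eps\,dx$, where $\eps$ denotes mollification in $x$. In particular it does not depend on the choice of $\Xi$. Adding a smooth function to $v$, or a constant to $\nu$, has the usual effect on the product.

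A \emph{finite-energy datum} is a Radon measure $\rho_0\ge0$ and a field $u_0$ with
\[
\cE_0=\frac12\int|u_0|^2d\rho_0+\frac12E(\rho_0-\bar\rho)<\infty .
\]
As in \cite{BFH}, we allow a Reynolds stress.

\begin{definition}\label{def}
A \emph{dissipative solution} consists of a weakly continuous curve of measures $\rho(t)\ge0$, a velocity $u(t)$, positive semidefinite matrix measures $\fR(t)$, and a function
\[
K(t)\ge\frac12\int|u|^2d\rho+\frac1d\tr\fR(\Omega),
\]
with the following properties. The system \eqref{ER} holds in distributions, with the given data and with $\rho u\otimes u$ replaced by $\Pi=\rho u\otimes u+\fR$. The energy $\cE=K+\frac12E(\rho-\bar\rho)$ satisfies $\cE(t)+2\int_0^tK\le\cE_0$ for a.e.\ $t$. In (P) and (V) we also require $\cE'+2K\le0$ in distributions.
\end{definition}

Every classical or weak solution obeying the energy inequality is of this kind, with $\fR=0$ and $K$ the kinetic energy. Note that $\tr\Pi(\Omega)\le dK$. Limits in $t$ involving $K$ or $\cE$ are taken outside a null set.

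\subsection{Main results}
Let $\rho_*=c(R^2-|x|^2)_+^{1-\sigma}$ be the Barenblatt profile of mass one (Lemma \ref{bar}), and set
\[
\lambda(t)=((\alpha+2)t)^{\frac1{\alpha+2}},\qquad \mu=\lambda'/\lambda=\lambda^{-\alpha-2}.
\]
Then $\lambda^{-d}\rho_*(x/\lambda)$ solves \eqref{fpm}, and its velocity is $\mu x$.

\begin{theorem}\label{exist}
Let $d\ge2$ and $d-1<\alpha<d$. In each of {\rm(P), (B), (V)}, every finite-energy datum generates a global dissipative solution.
\end{theorem}

\begin{theorem}\label{main}
Let $d\ge2$ and $d-1<\alpha<d$. Every dissipative solution has the following behavior as $t\to\infty$.
\begin{enumerate}
\item In {\rm(P)}, $\cE(t)\to0$.
\item In {\rm(B)}, for every $\varphi\in C_c^\infty(\R^d)$,
\[
\|\varphi*(\rho(t)-1)\|_{L^\infty}+\sup_{x_0\in\R^d}\int_t^{t+1}\Big(K+E\big(\varphi(\cdot-x_0)(\rho-1)\big)\Big)d\tau\to0 .
\]
\item In {\rm(V)}, the rescaled density $\tilde\rho(t)=\lambda^d\rho(t,\lambda\,\cdot)$ converges to $\rho_*$ in $\dot H^{-\sigma}$ and in the Wasserstein distance $W_2$. Moreover $\lambda^\alpha K\to0$, and the velocity approaches that of the Barenblatt solution:
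\[
\int_1^\infty\lambda^\alpha\int|u-\mu x|^2d\rho\,dt<\infty .
\]
\end{enumerate}
\end{theorem}

The heart of the proof is the following classification of weak equilibria.

\begin{theorem}\label{rigid}
Let $d\ge2$, $d-1<\alpha<d$, and let $\rho\ge0$ be a Radon measure with $E(\rho-\bar\rho)<\infty$.
\begin{enumerate}
\item In {\rm(P)} and {\rm(B)}, if $\rho\nabla p=0$, then $\rho=1$.
\item In {\rm(V)}, if $\rho$ has mass one and $\rho\nabla p=-\rho x$, then $\rho=\rho_*$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{sharp}
If $d-2<\alpha<d-1$, then Theorems \ref{main} and \ref{rigid} fail in {\rm(P)} and {\rm(V)}, even for solutions with $\fR=0$ and energy equality. In {\rm(P)} they fail for data of arbitrarily small energy.
\end{proposition}

\begin{remark}
The value $\alpha=d-1$ is the one at which the damping and the fractional diffusion exchange roles in the linear analysis of \cite{CSX}. Here it appears for a nonlinear reason: below it, hypersurfaces can carry finite energy.
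\end{remark}

\begin{remark}
We do not obtain a rate of convergence or uniqueness, and we do not show that the solutions of Theorem \ref{exist} have $\fR=0$. In (B) we do not prove that the total energy tends to zero. The examples in Proposition \ref{sharp} are singular measures. The endpoint $\alpha=d-1$, and absolutely continuous solutions with $\alpha<d-1$, are not covered.
\end{remark}

\subsection{Strategies}
The Riesz force is the divergence of a positive tensor. When $\alpha>d-1$, the integral of this tensor over any ball is uniformly elliptic. Serre's compensated integrability \cite{Serre1,Serre2} then prevents the energy from concentrating at small scales. This gives existence, and it shows that the limit states are weak equilibria. The tensor and Serre's theorem were brought to Euler--Riesz systems in \cite{AGT,AT}.

The main difficulty is Theorem \ref{rigid}. One cannot divide the identity $\rho\nabla p=0$ by $\rho$, so it is not known that $p$ is locally constant on $\supp\rho$. That property is what usually makes Almgren's frequency monotone. We observe that an inequality is enough, and that it holds wherever $p$ is touched from above. Dimension reduction then shows that the density is finite and positive at such a point. A second-order analysis shows that the force balance holds there pointwise, which allows us to use the maximum principle.

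Several tools are borrowed from free boundary theory. The weighted frequency is that of \cite{CSS}. It is combined with Pohozaev identities, as in segregation problems \cite{TVZ}, and with Federer's dimension reduction. Subtracting the first blow-up follows \cite{Monneau,FS}. The treatment of test functions with zero gradient follows \cite{JL}, and the comparison with $\rho_*$ adapts the sliding argument of \cite{CV}.

Section \ref{s2} proves Theorem \ref{exist}, Section \ref{s3} proves Theorem \ref{rigid}, and Section \ref{s4} proves Theorem \ref{main} and Proposition \ref{sharp}. The known results that we use are stated in the Appendix. Except in Lemma \ref{stress} and Subsection \ref{s43}, we assume $\sigma<\frac12$.

\section{Proof of Theorem \ref{exist}}\label{s2}

\subsection{A priori estimates}
For a finite measure $\nu\ge0$ on $\R^d$ with $E(\nu)<\infty$, define a positive semidefinite matrix measure $S(\nu)$ by
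\[
\int\varphi\,dS(\nu)=\frac\alpha2\iint g(x-z)\frac{(x-z)\otimes(x-z)}{|x-z|^2}\int_0^1\varphi(z+\theta(x-z))\,d\theta\,d\nu(x)d\nu(z).
\]

\begin{lemma}\label{stress}
We have $\nu\nabla(g*\nu)=\dv S(\nu)$ and $\tr S(\nu)(\R^d)=\frac\alpha2E(\nu)$. For every convex Borel set $C$,
\begin{equation}\label{ell}
S(\nu)(C)\ge\big(\tfrac12-\sigma\big)E(\nu|_C)\,{\rm Id}.
\end{equation}
In particular, if $\sigma<\frac12$, then $\nu$ does not charge hyperplanes.
\end{lemma}

\begin{proof}
For smooth $\nu$, the two identities follow by symmetrizing the double integral. For $|e|=1$, the kernel $\alpha g(z)(e\cdot z)^2/|z|^2=-(e\cdot z)\partial_eg$ has Fourier transform
\[
|k|^{-2\sigma}\big(1-2\sigma(e\cdot k)^2/|k|^2\big).
\]
This gives \eqref{ell} for $C=\R^d$. For general $\nu$ we mollify. The measures $g(x-z)\,\nu_\eps\otimes\nu_\eps$ converge narrowly to $g(x-z)\,\nu\otimes\nu$, because $g$ is lower semicontinuous and the total masses converge. The limit does not charge the diagonal, so the formulas pass to the limit.

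Finally, $S(\nu)\ge S(\nu|_C)$, and the latter is carried by $C$. If $C$ is a hyperplane, the normal component of $S(\nu|_C)$ vanishes, and hence $E(\nu|_C)=0$.
\end{proof}

Below, $T$ is a bounded time interval. We call a triple $(\rho,m,\Pi)$ of time-dependent measures \emph{positive} if
$\big(\begin{smallmatrix}\rho&m^\top\\ m&\Pi\end{smallmatrix}\big)\ge0$.

\begin{lemma}\label{nonconc}
Let $O$ be a ball or $\R^d$. Let $(\nu,m,\Pi)$ be positive on $T\times O$ and solve there
\[
\partial_t\nu+\dv m=0,\qquad\partial_tm+\dv(\Pi+S(\nu))=f .
\]
Suppose that $\sup_t(\nu(\R^d)+E(\nu))$ and the masses of $\Pi$ and $f$ on $T\times O$ are at most $C_0$. Let $T'\Subset T$, and let $O'\Subset O$ or $O'=O=\R^d$. Then, for small $r$,
\begin{equation}\label{nc}
\int_{T'}\iint_{x\in O',\,|x-z|<r}g(x-z)\,d\nu(x)d\nu(z)\,dt\le Cr^{\frac{2\sigma}{d+1}},
\end{equation}
where $C$ depends only on $C_0$, $d$, $\alpha$ and the sets.
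\end{lemma}

\begin{proof}
Let $\eta_r$ be a mollifier in $x$, supported in $B_{2r}$, with $\eta_r\gtrsim r^{-d}$ on $B_r$. Let $\phi$ be a cutoff in $T\times O$ which equals one on $T'\times O''$, where $O''$ is a neighborhood of $\overline{O'}$. If $O'=\R^d$, we take a cutoff in $x$ at scale $R$ and let $R\to\infty$ at the end. The tensor
\[
A=\phi\;\eta_r*\begin{pmatrix}\nu&m^\top\\ m&\Pi+S(\nu)\end{pmatrix}
\]
is positive semidefinite, and its space-time divergence has mass at most $C$. Put $\varrho(t,x)=r^{-d}\nu(t,B_r(x))$. By \eqref{ell},
\[
\eta_r*S(\nu)\gtrsim r^{-d-\alpha}\nu(B_r(x))^2\,{\rm Id}=r^{2\sigma}\varrho^2\,{\rm Id}.
\]
Taking the Schur complement, we find on $T'\times O''$ that
\[
\det A\ge(\eta_r*\nu)\det(\eta_r*S(\nu))\gtrsim\varrho\,(r^{2\sigma}\varrho^2)^d .
\]
Lemma \ref{serre} with $n=d+1$ gives $\int_{T'\times O''}\varrho^{2+1/d}\lesssim r^{-2\sigma}$. Since $\int\varrho\lesssim1$, H\"older's inequality yields $\int_{T'\times O''}\varrho^2\lesssim r^{-2\sigma d/(d+1)}$. Therefore
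\[
r^{-\alpha}\int_{T'}(\nu\otimes\nu)\{x\in O',\,|x-z|<r\}\,dt\lesssim r^{2\sigma}\int_{T'\times O''}\varrho^2\lesssim r^{\frac{2\sigma}{d+1}}.
\]
Summing over dyadic scales gives \eqref{nc}.
\end{proof}

\begin{proposition}\label{compact}
Let $P_n(t)$ have source $\rho_n(t)$ and trace $p_n(t)$ in a half-ball $\BB$ with base $B$. Let $(\rho_n,m_n,\Pi_n)$ be positive and solve, on $T\times B$,
\[
\partial_t\rho_n+\dv m_n=0,\qquad\partial_tm_n+\dv\Pi_n+\rho_n\nabla p_n=f_n .
\]
Assume that $\sup_t\|\nabla P_n\|_{L^2(\BB)}$ and the local masses of $\Pi_n$ and $f_n$ are bounded. Assume also that $\nabla P_n(t)\rightharpoonup\nabla P(t)$ for every $t$. Then $\nabla P_n\to\nabla P$ in $L^2_{\rm loc}(T\times\BB)$, and hence $\rho_n\nabla p_n\to\rho\nabla p$ in distributions.
\end{proposition}

\begin{proof}
Let $0\le\chi\in C_c^\infty(B)$ equal one near the closure of a smaller ball $O$. By Lemma \ref{local}, $\chi\rho_n$ has bounded mass and energy. The function $Z_n=P_n-U_{\chi\rho_n}$ has zero source near $\overline O$, so its derivatives are bounded there. On $O$,
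\[
\rho_n\nabla p_n=\dv S(\chi\rho_n)+\rho_n\nabla_xZ_n .
\]
Thus \eqref{nc} holds for $\chi\rho_n$, uniformly in $n$.

Let $\tilde\chi\ge0$ be a cutoff supported in $O$. Since $\rho_n(t)\rightharpoonup\rho(t)$, the bound \eqref{nc} gives $E(\tilde\chi\rho_n)\to E(\tilde\chi\rho)$ in $L^1_{\rm loc}(T)$. Hence $\nabla U_{\tilde\chi\rho_n}$ converges strongly in $L^2_{\rm loc}(T;L^2)$. The remainder $P_n-U_{\tilde\chi\rho_n}$ has zero source where $\tilde\chi=1$. By Lemma \ref{local}, its gradient converges strongly there for each $t$. Dominated convergence in $t$ completes the proof.
\end{proof}

\begin{remark}\label{glob}
For solutions on all of $\Omega$ we also obtain $E(\rho_n-\bar\rho)\to E(\rho-\bar\rho)$ in $L^1_{\rm loc}(T)$ in two cases. In (P), this holds because the energy of $U_{\rho_n-1}$ in $\{y>R\}$ is exponentially small in $R$. In (V), it holds if the bounds are global and $\rho_n(t)$ converges narrowly, by Lemma \ref{nonconc} with $O=\R^d$.
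\end{remark}

\subsection{Proof of global existence}
Mollify $\rho_0$ and $\rho_0u_0$ at scale $\eps$. This does not increase the energy, and $\rho_0^\eps-\bar\rho\in H^\infty$. Choose $\delta=\delta(\eps)>0$ so that $\delta+\delta\|\rho_0^\eps-\bar\rho\|_{L^2}^2\to0$ as $\eps\to0$. We add the pressure $\delta e^{-2t}\rho^2$ to \eqref{ER}.

Let $\mathcal X_n$ be spanned by the first $n$ trigonometric vector fields if $\Omega=\T^d$, and by the first $n$ Hermite vector fields if $\Omega=\R^d$. We seek $u(t)\in\mathcal X_n$ such that the continuity equation holds exactly and the momentum equation holds when tested against $\mathcal X_n$. Nonzero elements of $\mathcal X_n$ vanish only on null sets. By weak compactness, the form $\int\rho|w|^2$ is therefore coercive on $\mathcal X_n$. The constant depends only on $n$, on a bound for $\|\rho-\bar\rho\|_{L^2}$ and, in (V), on a bound for the second moment. The usual contraction argument gives a local smooth solution. Testing with $u$ gives
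\begin{equation}\label{gal}
\frac d{dt}\Big(K+\frac12E(\rho-\bar\rho)\Big)+2K=0,\qquad K=\frac12\int\rho|u|^2+\delta e^{-2t}\int(\rho-\bar\rho)^2 .
\end{equation}
This identity also controls the second moment on bounded intervals, so the solution is global.

Set $m=\rho u$ and $\Pi=\rho u\otimes u+\delta e^{-2t}\rho^2\,{\rm Id}$, and let $n\to\infty$. Along a subsequence, $m$, $\Pi$ and $K$ converge weakly. By the continuity equation, $\rho(t)$ converges weakly for every $t$. The $L^2$ bound gives an estimate of the form \eqref{nc} directly, so the conclusions of Proposition \ref{compact} and Remark \ref{glob} hold. The union of the spaces $\mathcal X_n$ is dense in the test fields. The limit is thus a positive triple that solves the equations of Proposition \ref{compact} with $f=-m$.

Now let $\eps\to0$. Proposition \ref{compact} gives the convergence of the force. The limit triple is positive, so $m=\rho u$ and $\fR=\Pi-\rho u\otimes u\ge0$. Up to a term that is $O(\delta)$ in $L^1_{\rm loc}$, the density of $K$ in \eqref{gal} equals
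\[
\Big(\frac12-\frac1d\Big)\frac{|m|^2}{\rho}+\frac1d\tr\Pi .
\]
The integral of this expression is weakly lower semicontinuous, which gives the lower bound for $K$ in Definition \ref{def}. The integrated energy inequality follows from \eqref{gal} by lower semicontinuity. The differential one follows from Remark \ref{glob}. \qed

\section{Proof of Theorem \ref{rigid}}\label{s3}

We call $V\in H^1(\BB_R)$ an \emph{equilibrium with force $b$} if its source is a measure $\rho\ge0$, the field $b$ is bounded and continuous, and
\[
\rho\nabla v=\rho\,b .
\]
Then $V(x_0+rX)/A$ is an equilibrium with force $(r/A)\,b(x_0+rx)$. If $Q$ is a polynomial with zero source, then $V-Q$ is an equilibrium with force $b-\nabla_xQ(\cdot,0)$. Set
\[
D(r)=\int_{\BB_r}|\nabla V|^2,\quad H(r)=\int_{\Sp_r}V^2,\quad I(r)=\int_{\Sp_r}V\partial_rV,\quad F(r)=\int_{B_r}b\cdot x\,d\rho .
\]
Take $\Xi=X\phi(|X|)$ in \eqref{force}, and radial test functions in the definition of the source. For a.e.\ $r$ we obtain
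\begin{equation}\label{poh}
\begin{gathered}
rD'=\alpha D+2r\int_{\Sp_r}|\partial_rV|^2+2F,\\
H'=\frac{\alpha+1}rH+2I,\qquad\rho(B_r)=-\int_{\Sp_r}\partial_rV .
\end{gathered}
\end{equation}

\subsection{Continuity of equilibria}

\begin{lemma}\label{holder}
There is $\theta>0$ such that every equilibrium in $\BB_1$ is $C^\theta$ on compact subsets, with seminorm at most $C(\|\nabla V\|_{L^2}+\|b\|_{L^\infty})$.
\end{lemma}

\begin{proof}
Put $\Theta(r)=r^{-\alpha}D(r)$. We claim that, for some $\eps>0$, the bounds $\Theta(1)\le1$ and $|b|\le\eps$ imply $\Theta(\frac12)\le1-\eps$. Suppose not, and apply Proposition \ref{compact} to a sequence of counterexamples, regarded as independent of time. The limit is an equilibrium with zero force and $\Theta(1)\le1\le\Theta(\frac12)$. By \eqref{poh}, $\Theta'=2r^{-\alpha}\int_{\Sp_r}|\partial_rV|^2$, so $\partial_rV=0$ for $\frac12<r<1$. Then \eqref{poh} gives $\rho=0$. Hence $D(r)=I(r)=0$ for such $r$, a contradiction.

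By scaling, $\Theta(r/2)\le(1-\eps)\max\{\Theta(r),r^2\|b\|_{L^\infty}^2/\eps^2\}$. Iterating, we get $\Theta(r)\lesssim r^{2\theta}$, and the same holds at every center in the base. Interior gradient estimates on balls of radius $y/2$ then give $|\nabla V(x,y)|\lesssim y^{\theta-1}$. This implies the lemma.
\end{proof}

Consider a sequence of equilibria with locally bounded energies, with $V_n(0)=0$, and with forces tending to zero. By Lemma \ref{holder} and Proposition \ref{compact}, a subsequence converges locally uniformly and in $H^1_{\rm loc}$ to an equilibrium with zero force. Continuity also allows us to test the source equation with $V\phi(|X|)$, which gives
\begin{equation}\label{outer}
I(r)=D(r)-\int_{B_r}v\,d\rho .
\end{equation}

\subsection{The force balance at a touching point}

\begin{proposition}\label{touch}
Let $V$ be an equilibrium in $\BB_1$ with force $b$. If $V\le0$, $V(0)=0$ and $V\not\equiv0$, then $b(0)=0$.
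\end{proposition}

\begin{proof}
By the strong maximum principle, $V<0$ for $y>0$. Throughout, $r\le\frac12$.

\smallskip
\emph{Step 1: the frequency.}
We have $\int_{\Sp_r}Y^2=c_1r^{d+1+2\sigma}$. Define
\[
\ell(r)=\frac{r^{-d-1-2\sigma}}{c_1}\int_{\Sp_r}VY>0,\qquad M(r)=-r^{-\alpha-1}\int_{\Sp_r}V,\qquad h(r)=r^{-\alpha-1}H(r).
\]
Green's identity for $V$ and $Y$, together with \eqref{poh}, gives
\begin{equation}\label{ellprime}
\ell'(r)=\frac{r^{-d-1-2\sigma}}{c_1}\int_{B_r}v\,dx\le0,\qquad M'(r)=r^{-\alpha-1}\rho(B_r).
\end{equation}
Hence $h^{1/2}\gtrsim M\gtrsim\ell\,r^{2\sigma}\gtrsim r^{2\sigma}$. It follows that $|F|/H\lesssim rM'/M^2$. An integration by parts gives
\begin{equation}\label{err}
\int_0^r\frac{|F|}H\,dt\lesssim\int_0^r\frac{dt}{M(t)}\lesssim r^{1-2\sigma}.
\end{equation}
Since $v\le0$, \eqref{outer} gives $I\ge D$. By \eqref{poh} and the Cauchy--Schwarz inequality, the frequency $N=rD/H$ satisfies
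\begin{equation}\label{freq}
N'=\frac{2r}{H^2}\Big(H\int_{\Sp_r}|\partial_rV|^2-DI\Big)+\frac{2F}H\ge\frac2r\Big(\frac{rI}H-N\Big)^2+\frac{2F}H .
\end{equation}
Thus $\kappa=N(0+)$ exists and is finite, and $\int_0^{1/2}(rI/H-N)^2\,dr/r<\infty$. Since $(\log h)'=2I/H$, we obtain $h(Rr)/h(r)\to R^{2\kappa}$ as $r\to0$, for every $R>0$.

The functions $V(rX)/h(r)^{1/2}$ therefore have locally bounded energy, and their forces are $O(r^{1-2\sigma})$. Every limit $V_0$ as $r\to0$ is an equilibrium with zero force in the whole half-space. It satisfies $V_0\le0$, $V_0(0)=0$, $H(1)=1$ and $N\equiv\kappa$. In particular $V_0$ is not constant, so $\kappa>0$. Equality in \eqref{freq} shows that $I=D$ and $r\partial_rV_0=\kappa V_0$. By \eqref{outer}, the trace of $V_0$ vanishes on the support of its source.

We call a function with all these properties, up to a positive factor, a \emph{cone of degree $\kappa$}.

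\smallskip
\emph{Step 2: every cone is a multiple of $Y$.}
For a cone, $\ell(r)=\ell(1)r^{\kappa-2\sigma}$. By \eqref{ellprime}, $\kappa\le2\sigma$, with equality if and only if the trace vanishes. In that case $W=V_0-\ell(1)Y$ has zero trace and is orthogonal to $Y$ on $\Sp_1$. It also satisfies $\int_{\BB_1}|\nabla W|^2=2\sigma\int_{\Sp_1}W^2$. Lemma \ref{gap} gives $W=0$.

Suppose that cones of degree less than $2\sigma$ exist. Among them choose $V_0$, of degree $\kappa$, for which the subspace $L\subset\R^d$ of translations leaving $V_0$ invariant has maximal dimension. Its trace is not zero, so $L\ne\R^d$. Its source is not zero, because $M'>0$. By Lemma \ref{stress}, the source does not charge $L$. Pick a point $x_1\notin L$ in its support. Then $V_0(x_1,0)=0$, and Step 1 applies at $x_1$.

The frequency centered at $x_1$ is nondecreasing, since the force is zero. By homogeneity it tends to $\kappa$ as $r\to\infty$. A blow-up $V_1$ at $x_1$ is therefore a cone of degree at most $\kappa$, and it is invariant under $L$. Rescaling the identity $X\cdot\nabla V_0=\kappa V_0$ around $x_1$ gives $x_1\cdot\nabla_xV_1=0$. This contradicts the maximality of $L$.

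\smallskip
\emph{Step 3: second-order analysis.}
We now know that $\kappa=2\sigma$. By \eqref{err} and \eqref{freq}, $N\ge2\sigma-Cr^{1-2\sigma}$. Since $(\log h)'\ge2N/r$, it follows that $h\lesssim r^{4\sigma}$. So $a=\ell(0+)$ is finite and positive, and
\[
r^{-2\sigma}V(rX)\to aY,\qquad r^{-d}\rho(r\,\cdot)\rightharpoonup a\,dx\qquad(r\to0).
\]
The second limit gives $F(r)=o(r^{d+1})$. Since $H\sim r^{d+1+2\sigma}$, \eqref{freq} improves to $N\ge2\sigma-o(r^{1-2\sigma})$. Equivalently,
\begin{equation}\label{weiss}
D-2\sigma H/r\ge-o(r^{d+1}).
\end{equation}

Let $W=V-aY$. It has source $\rho-a$ and trace $v$. Let $D_W,H_W,I_W$ be the associated quantities, and put
\[
A(r)=a\int_{B_r}|v|\,dx,\qquad\Gamma(r)=D_W-\frac{2\sigma}rH_W,\qquad e(r)=r^{-d-1-2\sigma}H_W .
\]
Note that $e(0+)=0$. Expanding $V=W+aY$ gives $D-2\sigma H/r=\Gamma-2A$. Testing the source equation of $W$ with $W$ gives
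\[
I_W=D_W+\int_{B_r}|v|\,d\rho-A\ge D_W-A .
\]
Hence $r^{d+1+2\sigma}e'=2(I_W-2\sigma H_W/r)\ge2\Gamma-2A$. Together with \eqref{weiss}, this yields
\begin{equation}\label{key}
r^{d+1+2\sigma}e'(r)\ge\Gamma(r)-o(r^{d+1})\ge2A(r)-o(r^{d+1}).
\end{equation}
Integrating \eqref{key}, we find
\begin{equation}\label{mon}
\sup_{t\le r}e(t)+\int_0^r\frac{A(t)\,dt}{t^{d+1+2\sigma}}\lesssim e(r)+o(r^{1-2\sigma}).
\end{equation}
Integrating it over $(r/2,r)$, and using \eqref{mon} and the monotonicity of $D_W$ and $A$, we also find
\begin{equation}\label{cacc}
D_W(r/2)+A(r/2)\lesssim r^{d+2\sigma}e(r)+o(r^{d+1}).
\end{equation}

Assume now that $b(0)\ne0$. Test the identity $\rho b=a\nabla v+(\rho-a)\nabla v$ with the field $\Xi=(b(0),0)\,\phi(X/r)$, where $\phi$ is a cutoff in $\BB_{1/2}$. For the last term use \eqref{force} with $W$. For small $r$ this gives
\[
r^d\lesssim r^{-1}\big(A(r/2)+D_W(r/2)\big).
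\]
By \eqref{cacc},
\begin{equation}\label{low}
e(r)\gtrsim r^{1-2\sigma}.
\end{equation}
In particular, the right-hand side of \eqref{mon} is $O(e(r))$.

We claim that
\begin{equation}\label{claim}
\liminf_{r\to0}\,rD_W/H_W\ge1+2\sigma .
\end{equation}
Take $r_k\to0$ along which this ratio is bounded, and set $W_k=r_k^{-2\sigma}e(r_k)^{-1/2}W(r_kX)$. These functions are bounded in $H^1(\BB_1)$, and $\int_{\Sp_1}W_k^2=1$. By \eqref{mon}, their traces are $O(e(r_k)^{1/2})$ in $L^1(B_\tau)$ for each $\tau<1$. By \eqref{ellprime} and \eqref{mon},
\[
\int_{\Sp_1}W_kY=c_1\frac{\ell(r_k)-a}{e(r_k)^{1/2}}=O(e(r_k)^{1/2}).
\]
A weak limit of $W_k$ thus satisfies the hypotheses of Lemma \ref{gap}, and it has norm one on $\Sp_1$. Lower semicontinuity gives \eqref{claim}.

Finally, \eqref{key}, \eqref{low} and \eqref{claim} give
\[
re'/e\ge r\Gamma/H_W-o(1)\ge1-o(1).
\]
Hence $e(r)\lesssim r^{1-\sigma}$, which contradicts \eqref{low}.
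\end{proof}

\subsection{Classification of equilibria}
Let $\rho$ be as in Theorem \ref{rigid}. Put $\beta=0$ in (P) and (B), and $\beta=1$ in (V). Then $P$ is an equilibrium with force $-\beta x$ in every half-ball, so $p$ is continuous. Every quadratic polynomial $q(x)$ has the extension with zero source
\begin{equation}\label{poly}
Q(x,y)=q(x)-\frac{\Delta q}{4(1-\sigma)}\,y^2 .
\end{equation}

\begin{lemma}\label{sub}
The function $w=p+\beta|x|^2/2$ is subharmonic in $\R^d$.
\end{lemma}

\begin{proof}
Otherwise $w-q_0$ has a strict local maximum at some point $x_0$, for a quadratic polynomial $q_0$ with $\Delta q_0<0$ and invertible Hessian. Fix a small closed ball around $x_0$. For small $\zeta\in\R^d$, the function $w-q_0-\zeta\cdot x$ attains its maximum over this ball at an interior point $x_\zeta$.

Let $q=q_0+\zeta\cdot x-\beta|x|^2/2+{\rm const}$, with the constant chosen so that $q(x_\zeta)=p(x_\zeta)$. Since $\partial_yP\le0$ and $\Delta q<0$, we have $P-Q\le-cy^2$ near $(x_\zeta,0)$, with $c>0$. Proposition \ref{touch} gives $\nabla q_0(x_\zeta)+\zeta=0$.

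Thus the points $x_\zeta$ fill a neighborhood of $x_0$. For all $x,x'$ in this neighborhood, maximality reads
\[
w(x)-w(x')\le\tfrac12(x-x')\cdot\nabla^2q_0\,(x-x').
\]
Exchanging $x$ and $x'$ and adding, we get $\nabla^2q_0\ge0$. This contradicts $\Delta q_0<0$.
\end{proof}

\emph{Case {\rm(P)}.} A periodic subharmonic function is constant, so $\rho=1$.

\smallskip
\emph{Case {\rm(B)}.} By Sobolev's inequality, $p\in L^{2d/\alpha}$. The mean value inequality on large balls then gives $p\le0$. Write $E=E(\rho-1)$. The equation says that $\langle(\rho-1)\nabla p,\xi\rangle=\int p\dv\xi$, and the left-hand side is given by \eqref{force} with $V=U_{\rho-1}$. We use
\[
\Xi=X(1+|X|^2/R^2)^{-\gamma/2},\qquad d-\alpha/2<\gamma<d .
\]
This field is admissible after truncation, since $p\in L^{2d/\alpha}$. It has $\dv\xi\ge0$, and $\nabla\Xi$ is bounded uniformly in $R$. As $R\to\infty$, Fatou's lemma gives $p\in L^1$. Dominated convergence then gives $d\int p=-\frac\alpha2E$. On the other hand, since $p\le0\le\rho$,
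\[
E=\lim_{\eps\to0}\int p_\eps(\rho_\eps-1)\le-\int p=\frac{\alpha}{2d}E .
\]
Hence $E=0$.

\smallskip
\emph{Case {\rm(V)}.} We have $0\le p\in L^{2d/\alpha}$ and $\Delta p\ge-d$. The mean value inequality on small balls shows that $p\to0$ at infinity. Let $\rho_{*,\eps}$ be the Gaussian mollification of $\rho_*$, and let $p_{*,\eps}=g*\rho_{*,\eps}$. Fix $x_2\in\supp\rho_*$ and define
\[
x_1=-(1-\eps)\nabla p_{*,\eps}(x_2),\qquad\nu=(1-\eps)\rho_{*,\eps}(\cdot-x_1+x_2),\qquad\pi=g*\nu .
\]
By Lemma \ref{bar}, $\pi+|x|^2/2$ is strictly convex, and $x_1$ is its only critical point. Moreover, $x_1\to x_2$ and $\pi\to p_*$ uniformly as $\eps\to0$.

Since $\nu$ has mass less than one, $p-\pi$ is positive far away. So $p-\pi$ attains a maximum $t>0$ at some point $x_0$. By Lemma \ref{ext} and the positivity of $\nu$, near $(x_0,0)$ we have
\[
P\le U_\nu+t\le\pi(x)+t-cy^{2\sigma},\qquad c>0 .
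\]
Let $q$ be a quadratic polynomial touching $\pi+t$ from above at $x_0$, and let $Q$ be given by \eqref{poly}. Near $(x_0,0)$, the function $P-Q$ is negative for $y>0$, and it vanishes at $(x_0,0)$. Proposition \ref{touch} gives $\nabla\pi(x_0)+x_0=0$, that is, $x_0=x_1$.

Letting $\eps\to0$, we see that $p-p_*$ attains its global maximum at $x_2$. This holds for every $x_2\in\supp\rho_*$. Both measures have mass one, so
\[
E(\rho-\rho_*)=\int(p-p_*)\,d\rho-\int(p-p_*)\,d\rho_*\le0 .
\]
This completes the proof of Theorem \ref{rigid}. \qed

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Convergence to the constant state}
Consider (P) or (B). Take any $t_n\to\infty$ and $x_n\in\R^d$, and translate the solution by $(t_n,x_n)$. Since $K$ is integrable in time, the translates satisfy $m_n\to0$ and $\Pi_n\to0$ in mass on compact sets. Along a subsequence, the continuity equation gives $\rho_n(t)-1\rightharpoonup\rho_\infty-1$ in $\dot H^{-\sigma}$ for every $t$, with $\rho_\infty$ independent of $t$.

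Proposition \ref{compact}, with $f_n=-m_n$, shows that $\nabla P_n$ converges strongly in $L^2_{\rm loc}$ and that $\rho_\infty\nabla p_\infty=0$. By Theorem \ref{rigid}, $\rho_\infty=1$. The sequences were arbitrary, so Lemma \ref{local}(ii) gives part (2). In (P), Remark \ref{glob} gives $\int_{t_n}^{t_n+1}\cE\to0$. Since $\cE$ is nonincreasing, part (1) follows.

\subsection{Convergence to the Barenblatt solution}
Consider (V), and put
\[
\cM=\frac12\int|x|^2d\rho,\qquad\cJ=\int x\cdot u\,d\rho .
\]
Testing the equations with truncations of $|x|^2$ and $x$, and using Lemma \ref{stress}, we get
\begin{equation}\label{vir}
\cM'=\cJ,\qquad\cJ'+\cJ=\tr\Pi(\R^d)+\frac\alpha2E(\rho).
\end{equation}
Define
\[
\cL=\lambda^\alpha\cE+\lambda^{-2}(\cM-\cJ),\qquad G=K-\mu\cJ+\mu^2\cM\ge\frac12\int|u-\mu x|^2d\rho .
\]
Since $\lambda^{-2}=\mu\lambda^\alpha$, the energy inequality and \eqref{vir} give
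\[
\lambda^{-\alpha}\cL'\le-2G+\alpha\mu K+2\mu^2\cJ .
\]
We have $\mu|\cJ|\le2\mu\sqrt{K\cM}\le\frac12K+2\mu^2\cM$, and hence $K\le2G+2\mu^2\cM$. For large $t$, it follows that $\cL\sim\lambda^\alpha\cE+\lambda^{-2}\cM$ and
\[
\cL'\le-\lambda^\alpha G+C\mu^2\cL .
\]
The function $\mu^2$ is integrable at infinity. So $\cL$ has a finite limit $\cL_\infty$, and $\int_1^\infty\lambda^\alpha G\,dt<\infty$. Also $\lambda^{-2}|\cJ|\lesssim\mu^{1/2}\to0$. With $\cF(\nu)=\frac12E(\nu)+\frac12\int|x|^2d\nu$, we conclude that
\begin{equation}\label{lim}
\lambda^\alpha K+\cF(\tilde\rho(t))\to\cL_\infty .
\end{equation}

It remains to identify $\cL_\infty$. Recall that $\mu\sim1/t$. By the pigeonhole principle in dyadic intervals, there are times $t_n\to\infty$ such that, with $\tau_n=\mu(t_n)^{-1/2}$,
\begin{equation}\label{win}
\frac1{\tau_n}\int_{t_n-\tau_n}^{t_n+\tau_n}\frac{\lambda^\alpha G}{\mu}\,dt\to0 .
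\end{equation}
Let $\lambda_n=\lambda(t_n)$, and replace $(t,x)$ by $(t_n+\tau_nt,\lambda_nx)$ for $|t|<1$. We preserve the mass and multiply the velocity by $\tau_n/\lambda_n=\lambda_n^{\alpha/2}$. The rescaled solution satisfies the equations of Proposition \ref{compact} with $f_n=-\tau_nm_n$. Its energy and second moment are bounded. On the window, $\lambda/\lambda_n\to1$ uniformly, so \eqref{win} gives
\begin{equation}\label{darcy}
\int_{-1}^1\int|\tau_nu_n-x|^2d\rho_n\,dt\to0 .
\end{equation}
The average of $\lambda^\alpha K$ over the window also tends to zero, because $K\le2G+2\mu^2\cM$. Thus $m_n\to0$ and $\Pi_n\to0$ in mass.

Along a subsequence, $\rho_n(t)$ converges narrowly for every $t$ to a probability measure $\rho_\infty$ independent of $t$. Proposition \ref{compact} and \eqref{darcy} give $\rho_\infty\nabla p_\infty=-\rho_\infty x$. By Theorem \ref{rigid}, $\rho_\infty=\rho_*$. By Remark \ref{glob}, $E(\rho_n)\to E(\rho_*)$ in $L^1_{\rm loc}(-1,1)$.

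Test the rescaled form of the second identity in \eqref{vir} with $\phi\in C_c^\infty(-1,1)$, where $\int\phi=1$. By \eqref{darcy},
\[
\int\phi\int|x|^2d\rho_n\,dt\to\frac\alpha2E(\rho_*)=\int|x|^2d\rho_* .
\]
Averaging \eqref{lim} against $\phi$ now gives $\cL_\infty=\cF(\rho_*)$.

By Lemma \ref{bar}, $\cF(\nu)-\cF(\rho_*)\ge\frac12E(\nu-\rho_*)$ for every probability measure $\nu$. So \eqref{lim} gives $\lambda^\alpha K\to0$, $\cF(\tilde\rho)\to\cF(\rho_*)$ and $E(\tilde\rho-\rho_*)\to0$. The last two limits hold through all times, by weak continuity and lower semicontinuity. They imply convergence of the second moments, and hence convergence in $W_2$. This proves part (3). \qed

\subsection{Proof of Proposition \ref{sharp}}\label{s43}
Let $\frac12<\sigma<1$. On $\T^d=\R^d/\mathbb Z^d$, let $\rho$ be the uniform probability measure on $\{x_d\in n^{-1}\mathbb Z\}$. Its energy is
\[
E(\rho-1)=\sum_{k\ne0}|2\pi nk|^{-2\sigma}=O(n^{-2\sigma}).
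\]
For an even mollifier, $\rho_\eps\nabla p_\eps$ is odd across each sheet. It is supported within distance $\eps$ of the sheets and has mass $O(\eps^{2\sigma-2})$. Its pairing with a test field is therefore $O(\eps^{2\sigma-1})$. So $\rho\nabla p=0$, and $(\rho,0)$ is a stationary solution.

In (V), the uniform probability measure $\varsigma$ on the unit sphere has finite energy. Rotation invariance and Lemma \ref{stress} give $\dv S(\varsigma)=-\frac\alpha2E(\varsigma)\,x\,\varsigma$. A suitable dilate of $\varsigma$ thus contradicts the conclusion of Theorem \ref{rigid}. Let $r(t)$ solve
\[
r''+r'=\tfrac\alpha2E(\varsigma)\,r^{-\alpha-1}.
\]
The uniform measure on the sphere of radius $r(t)$, with $u=r'x/r$, solves \eqref{ER} with energy equality. Its rescalings are carried by spheres, so they cannot converge to $\rho_*$. \qed

\section{Appendix}

\begin{lemma}[\cite{CS}]\label{ext}
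For a suitable constant $c_\sigma>0$, every $\nu\in\dot H^{-\sigma}(\Omega)$ has an extension $U_\nu$ with source $\nu$, trace $\Lambda^{-2\sigma}\nu$,  and $\int_{\Omega\times(0,\infty)}|\nabla U_\nu|^2=E(\nu)$. The function $U_\nu(\cdot,y)$ is the convolution of its trace with a probability density. Moreover $-c_\sigma y^{1-2\sigma}\partial_yU_\nu=k_y*\nu$, where $k_y$ is the probability density proportional to $(|x|^2+y^2)^{-\alpha/2-1}$.
\end{lemma}

\begin{lemma}\label{local}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(\cite{FKS,CSS,STV})} Poincar\'e's inequality holds in $H^1(\BB_1)$, and the traces in $L^2(\Sp_1)$ and $L^2(B_1)$ are compact. A function with zero source is smooth up to $\{y=0\}$. Its derivatives on compact subsets are bounded by $C\|\nabla V\|_{L^2}$.
\item[(ii)] If $V$ has source $\nu$ in $\BB_R$ and $\chi\in C_c^\infty(B_R)$, then
\[
|\langle\nu,\chi\rangle|+E(\chi\nu)^{1/2}\le C_\chi\|\nabla V\|_{L^2(\BB_R)} .
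\]
\end{enumerate}
\end{lemma}

Part (ii) follows by testing with $\tilde\chi$ and $\tilde\chi\Phi$. Here $\tilde\chi$ is a cutoff extending $\chi$, and $\Phi$ is the extension of an arbitrary element of $\dot H^\sigma$.

\begin{lemma}\label{gap}
Let $W\in H^1(\BB_1)$ solve $\dv(y^{1-2\sigma}\nabla W)=0$ for $y>0$. If $W$ has zero trace on $B_1$ and $\int_{\Sp_1}WY=0$, then
\[
\int_{\BB_1}|\nabla W|^2\ge(1+2\sigma)\int_{\Sp_1}W^2 .
\]
\end{lemma}

\begin{proof}
The substitution $W=y^{2\sigma}w$ turns the equation into $\Delta w+(1+2\sigma)y^{-1}\partial_yw=0$. Every polynomial in $(x,y^2)$ agrees on $\Sp_1$ with a polynomial solution of this equation. Hence $W=\sum_{k\ge0}W_k$, where $W_k$ is a solution homogeneous of degree $2\sigma+k$. The sum is orthogonal for both quadratic forms, and $\int_{\BB_1}|\nabla W_k|^2=(2\sigma+k)\int_{\Sp_1}W_k^2$. The term $W_0$ is a multiple of $Y$, so it vanishes.
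\end{proof}

\begin{lemma}[\cite{Serre1,Serre2}]\label{serre}
Let $A\in L^1(\R^n)$, $n\ge2$, be a compactly supported field of positive semidefinite symmetric matrices. If its row-wise divergence is a finite measure, then
\[
\int_{\R^n}(\det A)^{\frac1{n-1}}\le c_n\big(|{\rm Div}\,A|(\R^n)\big)^{\frac n{n-1}} .
\]
\end{lemma}

\begin{lemma}[\cite{CV,BIK}]\label{bar}
There are $c,R>0$ such that $\rho_*=c(R^2-|x|^2)_+^{1-\sigma}$ has mass one and has the following property. Its potential $p_*=g*\rho_*$ is $C^1$ and tends to zero at infinity. The function $p_*+|x|^2/2$ is convex, and it equals its minimum on $\supp\rho_*$.
\end{lemma}

\end{document}
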